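# Minimum Cycle Bases of Planar Graphs by Sorting the Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wulff-Nilsen (2009) showed that an implicit representation of the greedy minimum cycle basis of a planar graph, together with its region tree, can be computed in $O(n^{3/2}\log n)$ time and $O(n^{3/2})$ space. We give a short, self-contained proof. Say that a face $f$ precedes a face $g$ if the lightest cycle separating them encloses $g$. This is a total order, and the basis consists of the lightest cycles separating consecutive faces. We can therefore insert a vertex by computing one shortest-path tree and sorting the faces. The planar separator theorem does the rest. The algorithm is deterministic and allows arbitrary nonnegative real weights, including zeros and ties.

## 1. Introduction

Let $G$ be a simple plane graph with $n$ vertices and real edge weights $w\ge 0$. Cycles are simple and are identified with their edge sets, which are added modulo 2. A *minimum cycle basis* is a set of cycles of least total weight that forms a basis of the cycle space.

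A cycle *encloses* the faces on its bounded side. It *separates* two faces if it encloses exactly one of them. The *greedy basis* is obtained by scanning all cycles in order of nondecreasing weight, with ties resolved by a deterministic rule. A cycle is kept if it separates two faces that no previously kept cycle separates.

A family of cycles is *nested* if any two of their interiors are disjoint or one contains the other. In such a family, the *region* of a cycle $C$ is its closed interior minus the interiors of the other members inside $C$. The *external region* is the plane minus all the interiors. The *region tree* is rooted at the external region. The parent of the region of $C$ is the region of the innermost other member containing $C$, or the root if there is none.

**Theorem** (Wulff-Nilsen [17, Theorem 2]). *The following representation of the greedy basis of $G$, which is a nested minimum cycle basis, can be computed deterministically in $O(n^{3/2}\log n)$ time and $O(n^{3/2})$ space:*

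1. *a set of trees $T_v$ in $G$, where $T_v$ is rooted at $v$;*
2. *for each basis cycle $C$, a triple $(v,e,w(C))$ such that $C$ consists of the edge $e\notin T_v$ and the two paths in $T_v$ from $v$ to the ends of $e$;*
3. *the region tree, with each node pointing to its region;*
4. *the regions, each associated with the unique face of $G$ that it contains and, unless it is external, with the triple of its cycle.*

Weights are added and compared at unit cost. As in [17], the algorithm fixes the rule for ties. Ours is given in Section 2.

### Previous work

Hartvigsen and Mardon [10] showed that the problem is dual to computing a Gomory–Hu tree [9], and solved it in $O(n^2\log n)$ time. Amaldi et al. [3] improved this to $O(n^2)$.

Wulff-Nilsen's proof [17] simulates the greedy scan across a cycle separator. For every region and every separator vertex in it, the algorithm maintains a contracted dual tree and a pruned dual tree under contractions and deletions. It locates the separator vertices relative to each new cycle by a geometric test. A further mechanism detects which recursively computed cycles have been crossed.

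Faster algorithms are now known, but they use heavier tools.

- Borradaile, Sankowski and Wulff-Nilsen [6] obtain $O(n\log^4 n)$ randomized or $O(n\log^6 n)$ deterministic time. They use dense distance graphs, the Fakcharoenphol–Rao version of Dijkstra's algorithm, and top trees.
- Borradaile, Eppstein, Nayyeri and Wulff-Nilsen [5] improve the randomized bound for the Gomory–Hu tree to $O(n\log^3 n)$. They also show how to merge $k$ cut trees in $O(kn\log^2 n)$ time.
- Gomory–Hu trees can also be obtained by general reductions [1, 2, 13] to fast minimum-cut or maximum-flow algorithms, such as [14]. These routes rest on those algorithms and do not directly supply items 1 and 2.

### What is new

The contribution is a simpler proof of the full theorem, not a better running time. It has two new steps.

- **Sorting replaces the greedy scan.** One ordering of the faces gives the basis, the face in each region, and the region tree (Lemma 3). As a result, two trees of candidate cycles can be merged by mergesort in $O(n\log n)$ time (Lemma 5). The merging bound of [5] would lose a logarithmic factor here.
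- **Separator vertices are inserted one at a time.** Each step involves only two static trees. We never test whether two cycles cross, or on which side of a cycle a vertex lies. The insertion order also settles all ties between cycles from different steps.

The other ideas are known, and we prove them in the form we need. Using shortest-path trees from separator vertices, and their dual trees, is from [17]. Lemma 1 is the uncrossing argument of Gomory and Hu [9], and Lemma 2 is Horton's argument [12]. The link between separating cycles and minimum bases, and the use of lexicographic perturbation for it, are from [10]. Our face order is a particular leaf order of the ancestor tree of Cheng and Hu [7]. Lemma 4 combines standard devices from suffix arrays [16], range minima [4] and Cartesian trees [8].

Besides Dijkstra's algorithm, mergesort and basic facts about plane graphs, we use two classical results.

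**Separator theorem** [15]. *The vertices of an $h$-vertex planar graph can be partitioned in $O(h)$ time into $S,A_1,A_2$ such that $|S|=O(\sqrt h)$, $|A_1|,|A_2|\le 2h/3$, and no edge joins $A_1$ to $A_2$.*

**Tree–cotree duality.** *In a connected plane graph, the duals of the edges outside a spanning tree form a spanning tree of the dual graph.*

## 2. Lightest separating cycles

Number the edges $e_1,e_2,\dots$ and put
$$\tilde w(e_i)=w(e_i)+\varepsilon+\varepsilon^2 2^{-i}$$
for a sufficiently small $\varepsilon>0$. The numbering is chosen in Section 6, and $\tilde w$ is never computed numerically.

The weights $\tilde w$ are positive, and distinct edge sets have distinct weights. The order they induce on edge sets refines the order by $w$, and it is our rule for ties. A minimum basis for $\tilde w$ is also minimum for $w$. From now on, "lighter" and "shortest" refer to $\tilde w$.

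Let $H$ be any subgraph of $G$, not necessarily connected. For a set $X$ of faces of $H$, let $\partial X$ be the set of edges with exactly one side in $X$. We say that $X$ separates two faces if it contains exactly one of them. Recall the following facts:

- $\partial(X\triangle Y)=\partial X+\partial Y$, and $\partial X$ determines $X$ up to complementation.
- A cycle is the boundary of the set of faces it encloses.
- $\partial X$ has even degrees, so it is an edge-disjoint union of cycles.

Thus, if $\partial X$ is a sum of cycles, then $X$ or its complement is the symmetric difference of their sets of enclosed faces. By parity:

> **(P)** If $X$ separates $f$ and $g$, and $\partial X$ is a sum of cycles, then one of these cycles separates $f$ and $g$.

Taking $X=\{f\}$ shows that any two distinct faces $f,g$ are separated by some cycle. Let $\operatorname{sep}(f,g)$ be the lightest such cycle, and let
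$$\mathcal B(H)=\{\operatorname{sep}(f,g): f\ne g \text{ faces of } H\}.$$
Applying (P) to a decomposition of $\partial X$ into edge-disjoint cycles gives
$$\tilde w(\partial X)\ \ge\ \tilde w(\operatorname{sep}(f,g))\quad\text{whenever $X$ separates $f$ and $g$.}\tag{1}$$

**Lemma 1.** *$\mathcal B(H)$ is nested.*

*Proof.* Let $C=\operatorname{sep}(a,b)$ be lighter than $D=\operatorname{sep}(c,d)$. Then $C$ does not separate $c$ and $d$. Let $X$ be the set of faces on the side of $C$ containing neither, and name $a,b$ so that $a\in X$. Let $Y$ be the set of faces on the side of $D$ containing $a$.

Then $X\cap Y$ separates $a$ and $b$, and $X\cup Y$ separates $c$ and $d$. Counting edge by edge,
$$\tilde w(\partial(X\cap Y))+\tilde w(\partial(X\cup Y))\le \tilde w(C)+\tilde w(D).$$
By (1), $\partial(X\cap Y)$ has the same weight as $C$, so it equals $C$. Hence $X\cap Y=X$, and a side of $C$ is disjoint from a side of $D$. These sides are not both exteriors, since the exteriors share the outer face. In each remaining case, $C$ and $D$ are nested. ∎

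For a tree $T$ and an edge $e\notin T$ with both ends in $T$, let $C_e$ be the unique cycle in $T+e$.

**Lemma 2.** *Let $C\in\mathcal B(H)$.*

*(a) If $C$ lies in a subgraph $K$ of $H$, then $C\in\mathcal B(K)$.*

*(b) If $C$ passes through $v$, and $T$ is the shortest-path tree from $v$ in its component of $H$, then $C=C_e$ for some edge $e\notin T$.*

*Proof.* Let $C=\operatorname{sep}(f,g)$.

(a) The cycle $C$ is the lightest cycle of $K$ separating the faces of $K$ that contain $f$ and $g$.

(b) The cycle $C$ is the sum of the cycles $C_e$ over $e\in C\setminus T$. By (P), one of these, say with $e=xy$, separates $f$ and $g$. Now $C$ consists of $e$ and two edge-disjoint paths from $v$ to $x$ and $y$. These are no shorter than the corresponding paths in $T$. So $\tilde w(C_e)\le\tilde w(C)$, and therefore $C_e=C$. ∎

## 3. Sorting the faces

Let $P$ and $P'$ be distinct subsets of a finite totally ordered set. Their *first difference* is the least element of $P\triangle P'$. Write $P\prec P'$ if this element lies in $P'$. This is the lexicographic order of the incidence vectors, so it is a total order. It has the following property.

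> **(L)** Let $P_0\prec\dots\prec P_k$, and let $c_i$ be the first difference of $P_{i-1}$ and $P_i$. For $i<j$, the first difference of $P_i$ and $P_j$ is $c=\min(c_{i+1},\dots,c_j)$.

Indeed, $P_i,\dots,P_j$ agree on all elements before $c$. Along this sorted sequence, $c$ is therefore never lost, and it is gained at some step.

Now order the cycles of $H$ from light to heavy, and represent each face by the set of all cycles enclosing it. The first difference of two faces $f$ and $g$ is then $\operatorname{sep}(f,g)$. So
$$f\prec g\iff \operatorname{sep}(f,g)\text{ encloses }g$$
defines a total order on the faces, with the outer face first.

**Lemma 3.** *Let $f_0\prec f_1\prec\dots\prec f_k$ be the faces of $H$, and let $C_i=\operatorname{sep}(f_{i-1},f_i)$ for $1\le i\le k$.*

*(a) The first face enclosed by $C_i$ is $f_i$.*

*(b) $\mathcal B(H)=\{C_1,\dots,C_k\}$. This set is a minimum cycle basis and is the greedy basis.*

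*(c) The only face in the region of $C_i$ is $f_i$, and the only face in the external region is $f_0$. The parent of the region of $C_i$ is the region of $C_j$, where $j$ is the largest index below $i$ such that $C_j$ encloses $f_i$. If there is no such index, the parent is the root.*

*Proof.* (a) The cycle $C_i$ encloses $f_i$ but not $f_{i-1}$. Suppose it encloses $f_j$ for some $j<i-1$, and let $D=\operatorname{sep}(f_j,f_{i-1})$. Of these two faces, $D$ encloses only $f_{i-1}$, while $C_i$ encloses only $f_j$. Both cycles separate the pair, so $D$ is strictly lighter than $C_i$. Hence $D$ does not separate $f_{i-1}$ and $f_i$, so it encloses $f_i$. The interiors of $D$ and $C_i$ now meet, and neither contains the other. This contradicts Lemma 1.

(b) By (L), every $\operatorname{sep}(f,g)$ is one of the $C_i$. By (a), the $C_i$ are distinct.

Let $M$ be a minimum cycle basis for $\tilde w$, and write $C=\operatorname{sep}(f,g)$ as a sum of distinct members of $M$. By (P), one of them, $D$, separates $f$ and $g$. Replacing $D$ by $C$ gives another basis, which is lighter unless $D=C$. So $\mathcal B(H)\subseteq M$. By Euler's formula $|M|=k$, and hence $\mathcal B(H)=M$.

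For the greedy scan, use induction along the scan. A cycle $\operatorname{sep}(f,g)$ is kept, because no earlier cycle separates $f$ and $g$. A cycle outside $\mathcal B(H)$ is rejected, because for every pair $f,g$ that it separates, $\operatorname{sep}(f,g)$ has already been kept.

(c) Suppose $j<l$, and $C_j$ and $C_l$ enclose a common face. By Lemma 1, one lies inside the other. The inner one is $C_l$, since by (a) it does not enclose $f_j$. So the basis cycles enclosing $f_i$ form a chain whose indices increase inwards. By (a), this chain ends with $C_i$. Thus $f_i$ lies in the region of $C_i$, and the preceding cycle of the chain, if there is one, gives the parent. No cycle encloses $f_0$. ∎

## 4. Merging two trees

To *compare* two sets will mean to find their first difference and which of them contains it, or to report that they are equal. We assume that two elements of the underlying ordered set can be compared in $O(1)$ time.

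**Lemma 4.** *In each of the following cases, $O(N\log N)$ time suffices to build a table from which any two of $N$ distinct sets can be compared in $O(1)$ time.*

*(a) We are given an $O(1)$-time comparison procedure. The finished table does not call it.*

*(b) The sets are the edge sets of the root-to-node paths of an $N$-node rooted tree with totally ordered edges.*

*Proof.* (a) Sort the sets. Record their positions and the first differences $c_i$ of neighbours. By (L), a comparison now reduces to finding the minimum of an interval of the $c_i$. Tabulate the minima of all intervals whose length is a power of two. Every interval is the union of two of these.

(b) It suffices to produce the sorted list and the $c_i$. Start with no edges, and insert the tree edges from last to first. For each component, keep its nodes sorted by their paths from its top node, together with the first differences of neighbours.

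Inserting an edge $c$ hangs one component below a node of another. The paths to the lower component all gain the same edges, including $c$, and $c$ precedes every other edge present. So the new list is the upper list followed by the lower list, with first difference $c$ at the junction. Using linked lists and always renaming the smaller component, this takes $O(N\log N)$ time. ∎

A *cycle tree* for $H$ is a rooted tree whose edges are labelled by distinct cycles of $H$, together with a map from the faces of $H$ to its nodes. We require that a label encloses a face $f$ exactly when its edge lies on the path from the root to the node of $f$. The map need not be injective or surjective. Each label is stored as a constant-size record.

The region tree of $\mathcal B(H)$ is a cycle tree: label the edge above the region of $C$ by $C$, and map each face to its region. Also, a cycle tree for a subgraph $K$ of $H$ is a cycle tree for $H$: map each face of $H$ to the node of the face of $K$ containing it.

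**Lemma 5 (Merge).** *Let $H$ have $h$ vertices. Suppose we are given two cycle trees for $H$, of size $O(h)$, whose labels together include $\mathcal B(H)$. Suppose also that the lighter of two labels can be determined in $O(1)$ time. Then the region tree of $\mathcal B(H)$, with its labels and its map from faces, can be computed in $O(h\log h)$ time.*

*Proof.* Apply Lemma 4(b) to both trees, ordering their edges by the weights of their labels. Given faces $f\ne g$, each tree now reports in $O(1)$ time its lightest label separating them, if there is one, and which of the two faces that label encloses. The lighter answer is $\operatorname{sep}(f,g)$, because that cycle is a label of one of the trees. So we can test $f\prec g$ in $O(1)$ time.

Mergesort the faces into $f_0\prec\dots\prec f_k$. For each $i\ge1$, query the pair $f_{i-1},f_i$, and mark the returned tree edge, whose label is $C_i$, with the number $i$.

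By one top-down pass in each tree, find the two largest marks on every root-to-node path. The marks on the two paths belonging to $f_i$ are exactly the indices $j$ for which $C_j$ encloses $f_i$. By Lemma 3, the largest is $i$, and the second largest, if there is one, names the parent of the region of $C_i$. Lemma 3(c) also gives the face in each region. ∎

## 5. The algorithm

We store a plane graph by listing its vertices, its outer face, and the two ends and two sides of each edge. If no embedding is given, one can be found in linear time [11]. The faces of a subgraph are obtained by uniting the two sides of each missing edge. So one linear-time search in the dual gives these faces and the map from old faces to new ones.

### The cycles through one vertex

Let $v$ be a vertex of a subgraph $K$ of $G$. Let $T_v$ be the shortest-path tree from $v$ in its component $K'$ of $K$.

The duals of the edges of $K'$ outside $T_v$ form a tree on the faces of $K'$. Root this tree at the outer face, and label the dual of $e$ by $C_e$. The only edge of $C_e$ outside $T_v$ is $e$. So a walk down the dual tree crosses $C_e$ exactly when it traverses the dual of $e$. We therefore have a cycle tree for $K'$, and hence for $K$.

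Contract each edge of this tree whose label misses $v$. This happens exactly when the paths in $T_v$ from $v$ to the two ends of $e$ begin with the same edge. Call the resulting cycle tree $Q_v$.

Each remaining label is represented by a triple $(v,e,w(C_e))$, as in the theorem. For $e=xy$, its weight is $d(x)+w(e)+d(y)$, where $d$ is the $w$-distance from $v$ in $K$. Given $T_v$, we can build $Q_v$ in linear time.

### The recursion

The following procedure returns the region tree of $\mathcal B(H)$ for an induced subgraph $H$ of $G$. Here $\mathrm{Merge}_K$ is Lemma 5 applied to the graph $K$.

> **Solve**$(H)$
>
> 1. If $H$ has no vertices, return a one-node tree.
> 2. Take the partition $S,A_1,A_2$ given by the separator theorem.
> 3. Set $K\leftarrow H-S$ and $R\leftarrow \mathrm{Merge}_K\big(\mathrm{Solve}(H[A_1]),\ \mathrm{Solve}(H[A_2])\big)$.
> 4. For each $v\in S$ in turn:
>    - set $K\leftarrow H[V(K)\cup\{v\}]$;
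>    - compute $T_v$ and $Q_v$ in $K$, and store $T_v$;
>    - set $R\leftarrow\mathrm{Merge}_K(R,Q_v)$.
> 5. Return $R$.

**Correctness.** We check by induction that the two trees in each merge contain all of $\mathcal B(K)$ among their labels. Then $R$ is always the region tree of $\mathcal B(K)$ after the merge.

In step 3, every cycle of $K$ lies in $H[A_1]$ or in $H[A_2]$, so Lemma 2(a) applies. In step 4, a cycle of $\mathcal B(K)$ that avoids $v$ is a label of $R$ by Lemma 2(a). One that passes through $v$ is a label of $Q_v$ by Lemma 2(b).

So Solve$(G)$ returns the region tree of $\mathcal B(G)$. By Lemmas 1 and 3, this is the greedy basis, and it is a nested minimum cycle basis. Each vertex is inserted exactly once, and every label is created in some $Q_v$. The stored trees and the labels are therefore items 1 and 2 of the theorem. The returned tree, with a record at each node holding its face, its label and its children, gives items 3 and 4.

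**Time and space.** We need two facts about a call on $h$ vertices.

- **(T1)** Each $T_v$ can be computed in $O(h\log h)$ time.
- **(T2)** After $O(h\log h)$ further work when each $Q_v$ is created, the lighter of any two labels can be determined in $O(1)$ time.

In the absence of ties, (T1) is Dijkstra's algorithm and (T2) is a comparison of two stored numbers. Section 6 proves both in general.

Apart from its recursive calls, a call on $h$ vertices performs $O(\sqrt h)$ steps of cost $O(h\log h)$. It stores $O(\sqrt h)$ trees of size $O(h)$. The calls at depth $t$ have disjoint vertex sets, each of size at most $(2/3)^t n$. Summing over all calls,
$$\sum h^{3/2}\ \le\ \sum_{t\ge0} n\sqrt{(2/3)^t n}\ =\ O(n^{3/2}).$$
So the total time is $O(n^{3/2}\log n)$, and the stored trees take $O(n^{3/2})$ space. The tables are discarded after each step, so everything else fits in $O(n\log n)$ space.

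## 6. Ties

Ties do need care. In $K_{2,4}$ with unit weights, two crossing 4-cycles separate all four faces, but a basis needs three cycles.

We now choose the edge numbering. Compute all the separators in advance. Number the vertices recursively, with $S$ first, then $A_1$, then $A_2$. Number the edges in nondecreasing order of their lower-numbered end. In step 4, insert the vertices of $S$ in decreasing order. Then *$v$ is the lowest-numbered vertex of $K$ when it is inserted*.

By the definition of $\tilde w$, edge sets are ordered first by $w$-weight, then by number of edges, and finally by $\prec$. Here $\prec$ is the order of Section 3, applied to edges ordered by their numbers. Write $P_x$ for the shortest path from $v$ to $x$ in $K$.

**Proof of (T1).** Run Dijkstra's algorithm with the lexicographically ordered lengths $(w(e),1)$. This gives $d(x)$ and the number of edges of $P_x$ for every $x$ in the component of $v$. Let $L_j$ be the set of vertices $x$ for which $P_x$ has $j$ edges.

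We process $L_0=\{v\},L_1,\dots$ in turn, storing each path by its last edge. Suppose we have the paths $P_x$ for $x\in L_j$, and a table for comparing them.

For $y\in L_{j+1}$, the path $P_y$ is the $\prec$-least of the candidates $P_x+xy$ with $x\in L_j$ and $d(x)+w(xy)=d(y)$. Consider two distinct candidates $P_x+e$ and $P_{x'}+e'$, not necessarily for the same $y$. Their symmetric difference is
$$\{e,e'\}\cup(P_x\triangle P_{x'}),$$
since $P_x$ and $P_{x'}$ do not reach $L_{j+1}$. So one table query compares them.

Select $P_y$ for each $y\in L_{j+1}$, and build the table for these paths by Lemma 4(a). Each edge gives at most one candidate, and the layers are disjoint. The total time is therefore $O(h\log h)$. ∎

**Proof of (T2).** Store with each label its number of edges. We need only order two labels $C,C'$ that have equal $w$-weight and equally many edges.

Suppose $C$ comes from $Q_u$ and $C'$ from $Q_v$, with $u<v$. Then $C$ has an edge at $u$, and all vertices of $C'$ are numbered at least $v$. So the first edge of $C$ precedes every edge of $C'$, and $C'$ is the lighter cycle.

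Suppose instead that both come from $Q_v$. Write $C=P_x+e+P_y$ and $C'=P_{x'}+e'+P_{y'}$, with $e\neq e'$. Two paths from the root of $T_v$ share an edge only if they share their first edge. The paths $P_x,P_y$ do not, and neither do $P_{x'},P_{y'}$. After swapping $x'$ and $y'$ if necessary, $P_x$ is therefore edge-disjoint from $P_{y'}$, and $P_y$ from $P_{x'}$. Then $C\triangle C'$ is the disjoint union
$$\{e,e'\}\ \cup\ (P_x\triangle P_{x'})\ \cup\ (P_y\triangle P_{y'}).$$
So two queries to the table of Lemma 4(b) for $T_v$ compare $C$ and $C'$.

When $Q_v$ is created, build this table, sort the labels of $Q_v$, and store each label's rank with it. Later comparisons of two labels from $Q_v$ use only their ranks. ∎

This completes the proof of the theorem.
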